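\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The maximal theorem for analytic operators]{An elementary proof of the maximal theorem for analytic operators on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Merdy and Xu proved that an analytic contractively regular operator $T$ on $L^p(\Omega)$, $1<p<\infty$, satisfies
$\bignorm{\sup_{n\geq 0}(n+1)^m\vert T^n(T-I)^m x\vert}_p\lesssim\norm{x}_p$ for every integer $m\geq 0$. We give a short proof, based on Akcoglu's ergodic inequality, the convexity of $\vert\cdot\vert^p$ and an identity between polynomials. It covers all $p$ and $m$ at once, and uses no holomorphic functional calculus, $R$-boundedness, square functions or interpolation. As complements, we recover their maximal theorem for semigroups and their Littlewood--Paley estimates for the powers of $T$.
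\end{abstract}

\maketitle

\section{Introduction.}

Fix a measure space $(\Omega,\mu)$ and an exponent $1<p<\infty$. By a theorem of Akcoglu \cite{A}, every positive contraction $S$ of $L^p(\Omega)$ satisfies
\begin{equation}\label{1Erg}
\Bignorm{\sup_{n\geq 0}\,\frac{1}{n+1}\sum_{i=0}^{n}S^i\vert x\vert}_p\,\leq\,\frac{p}{p-1}\,\norm{x}_p,\qquad x\in L^p(\Omega).
\end{equation}
The averages cannot in general be replaced by the powers, as the shift on $\ell^p(\Zdb)$ shows. Stein \cite{S1,S2} found that they can for positive operators which are contractive on every $L^q$ and are selfadjoint with nonnegative spectrum on $L^2$. Le Merdy and Xu \cite{LX} extended this to operators $T$ which act on a single $L^p$ and are analytic, meaning that
\begin{equation}\label{1An}
K=\sup_{n\geq 1}\,n\norm{T^n-T^{n-1}}<\infty.
\end{equation}
Their main theorem \cite[Thm.~4.1]{LX} states that if $T$ is analytic and is a positive contraction, or more generally is contractively regular, then
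\begin{equation}\label{1Max}
\Bignorm{\sup_{n\geq 0}\,(n+1)^m\bigl\vert T^n(T-I)^m x\bigr\vert}_p\,\lesssim\,\norm{x}_p,\qquad x\in L^p(\Omega),
\end{equation}
for every integer $m\geq 0$. The purpose of this paper is to give an elementary proof of this theorem.

In \cite{LX}, inequality (\ref{1Max}) is deduced by induction on $m$ from (\ref{1Erg}) and the estimates
\begin{equation}\label{1SF}
\Bignorm{\Bigl(\sum_{n=0}^{\infty}(n+1)^{2m-1}\bigl\vert T^n(T-I)^m x\bigr\vert^2\Bigr)^{\frac12}}_p\,\lesssim\,\norm{x}_p,\qquad m\geq 1.
\end{equation}
The depth lies in (\ref{1SF}). Dilation and transference give $I-T$ a bounded $H^\infty$ calculus, whose angle is reduced by Weis's $R$-analyticity theorem \cite{W} and a theorem of Kalton and Weis \cite{KW}. The square functions of \cite{CDMY} then lead to a matrix-valued calculus on a Stolz domain, and this yields (\ref{1SF}). The later treatments and extensions that we know, such as \cite{CCL,LM,PR}, also rely on this theory.

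\bigskip
We go directly from (\ref{1Erg}) to (\ref{1Max}). We expand $x$ along the differences $d_k$ of consecutive dyadic ergodic averages. By convexity, $d_k$ is the sum of a function which is pointwise small and a function whose norm is $p$-summable in $k$. For $n$ of size $2^{k+j}$, the contribution of $d_k$ to $(n+1)^mT^n(T-I)^mx$ is given by an operator with two bounds. Regularity gives a pointwise bound which grows with $j$, and analyticity gives a norm bound which decays with $j$. We apply the first to the small part and the second to the summable part, and we are left with a geometric series.

The proof occupies Sections 2--4, and its only external input is (\ref{1Erg}). Section 5 is a complement which is not needed for (\ref{1Max}). There we recover (\ref{1SF}), and we also reduce (\ref{1Erg}) in a few lines to the Hardy--Littlewood inequality. A different short proof of (\ref{1Erg}) without dilation was recently found by Ghorui, Hong and Ray \cite{GHR}. We do not treat the matrix-valued calculus or the noncommutative results of \cite{LX}.

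\bigskip
Several of the ingredients have a history. Telescoping a convexity inequality goes back to Pisier's work on martingales \cite{P}. It was applied to dyadic ergodic averages by Austin, Naor and Tessera \cite[Lemma 3.1]{ANT}; see \cite{AR,X} for related uses of uniform convexity. Our use of the second derivative of $\vert\cdot\vert^p$ together with a maximal function, for $p<2$, follows Stein's treatment of the $g$-function \cite{S2}. The polynomial identity is a discrete form of Calder\'on's reproducing formula. Playing a decaying norm bound against a pointwise bound is a standard device, as in \cite{DR}, and Weis's argument \cite{W} has the same spirit. What we add is the observation that, suitably combined, these ideas suffice for (\ref{1Max}).

\bigskip
Throughout, the constants implicit in $\lesssim$ depend only on $p$, $m$ and $K$.

\medskip
\section{Preliminaries.}

An operator $T$ on $L^p(\Omega)$ is contractively regular if there is a positive contraction $S$ such that $\vert Tx\vert\leq S\vert x\vert$ for all $x$ (see \cite[Chap.~1]{MN} for equivalent definitions). We fix such a pair $T,S$ and assume that $T$ satisfies (\ref{1An}). No analyticity is required of $S$. We write
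$$
A=I-T\qquad\hbox{and}\qquad x^\star=\sup_{n\geq 0}\,\frac{1}{n+1}\sum_{i=0}^{n}S^i\vert x\vert,
$$
so that $\norm{x^\star}_p\lesssim\norm{x}_p$ by (\ref{1Erg}).

For a polynomial $F(z)=\sum_i c_iz^i$, put $\vert F\vert_1=\sum_i\vert c_i\vert$ and $\vert F\vert_\infty=\max_i\vert c_i\vert$. Then
$$
\vert FG\vert_1\leq\vert F\vert_1\vert G\vert_1,\qquad
\vert FG\vert_\infty\leq\vert F\vert_\infty\vert G\vert_1,\qquad
\norm{F(T)}\leq\vert F\vert_1.
$$
Since $\vert T^ix\vert\leq S^i\vert x\vert$, we also have
\begin{equation}\label{2Dom}
\vert F(T)x\vert\,\leq\,\vert F\vert_\infty\sum_{i\leq\deg F}S^i\vert x\vert\,\leq\,(1+\deg F)\,\vert F\vert_\infty\,x^\star.
\end{equation}

We divide the nonnegative integers into the blocks
$$
I_r=\{n\,:\,2^r\leq n+1<2^{r+1}\},\qquad r\geq 0.
$$
Analyticity will be used only through the next lemma.

\begin{lemma}\label{2Block}
For every integer $l\geq 1$ there is a constant $C$, depending only on $l$ and $K$, such that
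$$
\Bignorm{\max_{n\in I_r}\vert T^nA^lx\vert}_p\,\leq\,C\,2^{-rl}\norm{x}_p,\qquad r\geq 0,\ x\in L^p(\Omega).
$$
\end{lemma}

\begin{proof}
With $s=\lfloor n/l\rfloor$ we have $T^nA^l=T^{n-ls}(T^sA)^l$, hence $\norm{T^nA^l}\leq\bigl(lK/(n+1)\bigr)^l$. By telescoping,
$$
\max_{n\in I_r}\vert T^nA^lx\vert\,\leq\,\vert T^{2^r-1}A^lx\vert+\sum_{n\in I_r}\vert T^nA^{l+1}x\vert.
$$
The sum has $2^r$ terms, so the result follows on taking norms.
\end{proof}

\medskip
\section{Dyadic averages on $L^p(\Omega)$.}

For $k\geq 0$ and $x\in L^p(\Omega)$, set
$$
M_k(z)=2^{-k}\sum_{i<2^k}z^i\qquad\hbox{and}\qquad d_k=M_k(T)x-M_{k+1}(T)x.
$$
Note that
\begin{equation}\label{3M}
M_0=1,\qquad M_{k+1}=\tfrac12\bigl(1+z^{2^k}\bigr)M_k,\qquad (1-z)M_k=2^{-k}\bigl(1-z^{2^k}\bigr).
\end{equation}

\begin{proposition}\label{3Split}
For every $0<\varepsilon\leq 1$ there are decompositions $d_k=g_k+b_k$ such that
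$$
\sup_{k\geq 0}\vert g_k\vert\leq\varepsilon x^\star\qquad\hbox{and}\qquad
\sum_{k=0}^\infty\norm{b_k}_p^p\,\lesssim\,\varepsilon^{-1}\norm{x}_p^p.
$$
\end{proposition}

\begin{proof}
For $u,v\in\Cdb$, let $\delta(u,v)=\frac12\bigl(\vert u+v\vert^p+\vert u-v\vert^p\bigr)-\vert u\vert^p$, which is nonnegative by convexity. We claim that
\begin{equation}\label{3Scalar}
\varepsilon\vert v\vert^p\lesssim\delta(u,v)\qquad\hbox{whenever}\quad\vert v\vert>\varepsilon\vert u\vert.
\end{equation}
If $p\geq 2$, then $\delta(u,v)\geq(\vert u\vert^2+\vert v\vert^2)^{p/2}-\vert u\vert^p\geq\vert v\vert^p$. If $p<2$, consider the $C^1$ function $h(t)=\vert u+tv\vert^p$ on $[-1,1]$. Here $\vert u+tv\vert\leq 2\vert v\vert/\varepsilon$, so except at one point at most,
$$
h''(t)\,\geq\,p(p-1)\vert u+tv\vert^{p-2}\vert v\vert^2\,\geq\,\tfrac12\,p(p-1)\,\varepsilon\vert v\vert^p.
$$
As $\delta(u,v)=\frac12(h(1)+h(-1))-h(0)$, this gives (\ref{3Scalar}).

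Let $u_k=M_k(T)x$. By (\ref{3M}), $u_{k+1}+d_k=u_k$ and $u_{k+1}-d_k=T^{2^k}u_k$. Since $T$ is a contraction,
$$
\sum_{k=0}^\infty\int_\Omega\delta(u_{k+1},d_k)\,d\mu\,\leq\,\sum_{k=0}^\infty\bigl(\norm{u_k}_p^p-\norm{u_{k+1}}_p^p\bigr)\,\leq\,\norm{x}_p^p.
$$
Let $b_k$ be equal to $d_k$ where $\vert d_k\vert>\varepsilon\vert u_{k+1}\vert$ and to $0$ elsewhere, and let $g_k=d_k-b_k$. Then $\vert g_k\vert\leq\varepsilon\vert u_{k+1}\vert\leq\varepsilon x^\star$, and the estimate on the $b_k$ follows from (\ref{3Scalar}).
\end{proof}

We next expand $x$ along the $d_k$. We do not telescope the averages themselves, but their images under a polynomial which is flat at $0$ and at $1$. Flatness at $0$ will give the pointwise bound, and flatness at $1$ the norm bound. Fix an integer $m\geq 0$ and let
$$
\varphi(s)=c\int_0^s t^{m+1}(1-t)^{m+3}\,dt,
$$
with $c$ chosen so that $\varphi(1)=1$. Define polynomials
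$$
P_k=\varphi(M_k)\qquad\hbox{and}\qquad V_k=\int_0^1\varphi'\bigl(tM_k+(1-t)M_{k+1}\bigr)\,dt.
$$
Then $P_0=1$ and $P_k-P_{k+1}=V_k\,(M_k-M_{k+1})$. Consequently
\begin{equation}\label{3Id}
x=P_r(T)x+\sum_{k<r}V_k(T)d_k,\qquad r\geq 0.
\end{equation}

\begin{lemma}\label{3Poly}
The polynomials $P_k$ and $V_k$ have degree $\lesssim 2^k$, and:
\begin{enumerate}
\item[(1)] $\vert(1-z)^mP_k\vert_\infty+\vert(1-z)^mV_k\vert_\infty\lesssim 2^{-k(m+1)}$;
\item[(2)] $V_k=(1-z)^{m+3}W_k$ for a polynomial $W_k$ with $\vert W_k\vert_1\lesssim 2^{k(m+3)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=tM_k+(1-t)M_{k+1}$ with $0\leq t\leq 1$. This is a convex combination of monomials of degree less than $2^{k+1}$. That gives the bound on the degrees and, together with (\ref{3M}),
$$
\vert E\vert_1=1,\qquad\vert E\vert_\infty\leq 2^{-k},\qquad\vert(1-z)E\vert_1\leq 2^{1-k},\qquad\Bigl\vert\frac{1-E}{1-z}\Bigr\vert_1\leq 2^{k+1}.
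$$
Hence $\vert(1-z)^mE^{m+1}\vert_\infty\leq 2^m2^{-k(m+1)}$. Both $\varphi(E)$ and $\varphi'(E)$ have the form $E^{m+1}\psi(E)$ for a fixed polynomial $\psi$, and $\vert\psi(E)\vert_1\leq\vert\psi\vert_1$. This proves (1). For (2), integrate over $t$ the identity
\[
\varphi'(E)=c\,(1-z)^{m+3}\,E^{m+1}\Bigl(\frac{1-E}{1-z}\Bigr)^{m+3}.\qedhere
\]
\end{proof}

\medskip
\section{Maximal theorems on $L^p(\Omega)$.}

\begin{theorem}[Le Merdy--Xu]\label{4Main}
Suppose that $T$ is contractively regular and analytic on $L^p(\Omega)$, where $1<p<\infty$. Then {\rm (\ref{1Max})} holds for every integer $m\geq 0$, with a constant depending only on $p$, $m$ and $K$.
\end{theorem}

\begin{proof}
Put $B_n=(n+1)^mT^nA^m$. For $j\geq 1$ and $k\geq 0$, consider the sublinear operator
$$
U_{jk}(y)=\max_{n\in I_{k+j}}\vert B_nV_k(T)y\vert.
$$
It satisfies the two estimates
\begin{align}
U_{jk}(y)\,&\lesssim\,2^{j(m+1)}\,y^\star,\label{4Point}\\
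\norm{U_{jk}(y)}_p\,&\lesssim\,2^{-j(m+3)}\norm{y}_p.\label{4Norm}
\end{align}
Indeed, for $n\in I_{k+j}$ the polynomial $(n+1)^mz^n(1-z)^mV_k$ has degree $\lesssim 2^{k+j}$ and, by Lemma \ref{3Poly} (1), coefficients $\lesssim 2^{(k+j)m-k(m+1)}$. So (\ref{4Point}) follows from (\ref{2Dom}). Next, $B_nV_k(T)=(n+1)^mT^nA^{2m+3}W_k(T)$. Thus Lemmas \ref{2Block} and \ref{3Poly} (2) give
$$
\norm{U_{jk}(y)}_p\,\lesssim\,2^{(k+j)m}\,2^{-(k+j)(2m+3)}\,2^{k(m+3)}\norm{y}_p,
$$
which is (\ref{4Norm}).

The proof of (\ref{4Point}) also shows that $\vert B_nP_r(T)x\vert\lesssim x^\star$ for $n\in I_r$. For such $n$, apply $B_n$ to (\ref{3Id}) and write $j=r-k$. We obtain
\begin{equation}\label{4Sum}
\sup_{n\geq 0}\vert B_nx\vert\,\lesssim\,x^\star+\sum_{j=1}^\infty\,\sup_{k\geq 0}U_{jk}(d_k).
\end{equation}
Fix $j$ and split $d_k=g_k+b_k$ by Proposition \ref{3Split}, with $\varepsilon=2^{-j(m+2)}$. By (\ref{4Point}),
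$$
\sup_kU_{jk}(g_k)\,\lesssim\,2^{j(m+1)}\varepsilon\,(x^\star)^\star\,=\,2^{-j}(x^\star)^\star.
$$
By (\ref{4Norm}),
$$
\Bignorm{\sup_kU_{jk}(b_k)}_p\leq\Bigl(\sum_k\norm{U_{jk}(b_k)}_p^p\Bigr)^{\frac1p}\lesssim\,2^{-j(m+3)}\varepsilon^{-\frac1p}\norm{x}_p\,\leq\,2^{-j}\norm{x}_p.
$$
Hence, by (\ref{1Erg}), the $j$-th term in (\ref{4Sum}) has norm $\lesssim 2^{-j}\norm{x}_p$. Summing over $j$ completes the proof.
\end{proof}

Because the constant depends on $T$ only through $K$, the continuous version \cite[Cor.~4.2]{LX} needs no new estimate. The supremum below is taken in the lattice $L^p(\Omega)$.

\begin{corollary}
If $(T_t)_{t\geq 0}$ is a bounded analytic semigroup of contractively regular operators on $L^p(\Omega)$ and $m\geq 0$ is an integer, then there is a constant $C$ such that
$$
\Bignorm{\sup_{t>0}\,t^m\Bigl\vert\frac{\partial^m}{\partial t^m}T_tx\Bigr\vert}_p\,\leq\,C\norm{x}_p,\qquad x\in L^p(\Omega).
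$$
\end{corollary}

\begin{proof}
Analyticity gives $K_0=\sup_{t>0}t\norm{\frac{\partial}{\partial t}T_t}<\infty$. Integrating over $[(n-1)h,nh]$, we see that every $T_h$, $h>0$, satisfies (\ref{1An}) with $K\leq\max\{2,2K_0\}$. So Theorem \ref{4Main} applies to the $T_h$ uniformly. For fixed $t>0$ and $n=\lfloor t/h\rfloor$, the function $(n+1)^mT_h^n(T_h-I)^mx$ tends to $t^m\frac{\partial^m}{\partial t^m}T_tx$ in $L^p(\Omega)$ as $h\to 0$. This proves the estimate for any finite set of values of $t$, with a constant independent of the set.
\end{proof}

\medskip
\section{Square functions on $L^p(\Omega)$.}

We now show that (\ref{3Id}) also yields (\ref{1SF}). Here we allow two further classical tools: complex interpolation, and a square function inequality on $\Zdb$. The latter is carried over to $T$ by the following transference principle, which is usually obtained by dilation \cite{CRW}. We give a direct proof, using a Bellman function modelled on the storage functions of control theory \cite{Wi}. It uses neither (\ref{1Erg}) nor (\ref{1An}).

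\begin{lemma}\label{5Transf}
Let $G$ be a seminorm on $\Cdb^N$ such that
$$
\sum_{l\in\Zdb}G(a_l,\ldots,a_{l+N-1})^p\,\leq\,C^p\sum_{l\in\Zdb}\vert a_l\vert^p
$$
for all finitely supported sequences $(a_l)$. Then $\norm{G(x,Tx,\ldots,T^{N-1}x)}_p\leq C\norm{x}_p$ for every contractively regular $T$ and every $x\in L^p(\Omega)$.
\end{lemma}

\begin{proof}
Define
$$
\Phi(a_0,\ldots,a_{N-1})=\sup\,\sum_{l<0}\bigl(G(a_l,\ldots,a_{l+N-1})^p-C^p\vert a_l\vert^p\bigr),
$$
where the supremum runs over all finitely supported $(a_l)_{l<0}$. Choosing the zero sequence gives $\Phi\geq 0$, and the hypothesis gives $\Phi\leq C^p\sum_{0\leq l<N}\vert a_l\vert^p$. Moreover $\Phi$ is convex, as a supremum of convex functions, and $\Phi(\lambda a)=\vert\lambda\vert^p\Phi(a)$. So $\Phi^{1/p}$ is a seminorm, and is therefore the supremum of the moduli of countably many linear forms. It follows that
$$
\Phi^{1/p}(Tx,\ldots,T^Nx)\,\leq\,S\bigl(\Phi^{1/p}(x,\ldots,T^{N-1}x)\bigr).
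$$
On the other hand, shifting the index in the definition of $\Phi$ shows that
$$
G(a_0,\ldots,a_{N-1})^p-C^p\vert a_0\vert^p\,\leq\,\Phi(a_1,\ldots,a_N)-\Phi(a_0,\ldots,a_{N-1}).
$$
Substitute $a_l=T^lx$ and integrate over $\Omega$. As $S$ is a contraction, the right-hand side has a nonpositive integral.
\end{proof}

\begin{remark}
For the shift on $\ell^p(\Zdb)$, (\ref{1Erg}) is the Hardy--Littlewood inequality \cite{HL}. Applying the lemma to $S$, $\vert x\vert$ and $G(a)=\max_{n<N}\frac{1}{n+1}\vert a_0+\cdots+a_n\vert$, and letting $N\to\infty$, we get (\ref{1Erg}) in general. Thus Theorem \ref{4Main} does not depend on any dilation theorem.
\end{remark}

When $T$ is the shift on $\ell^p(\Zdb)$, $1<p<\infty$, the inequality
\begin{equation}\label{5Dyadic}
\Bignorm{\Bigl(\sum_{k=0}^\infty\vert d_k\vert^2\Bigr)^{\frac12}}_p\,\lesssim\,\norm{x}_p
\end{equation}
is a theorem of Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} (see also \cite{H}). Lemma \ref{5Transf}, applied to the partial sums, extends it to every contractively regular $T$.

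\begin{theorem}[Le Merdy--Xu]
Under the assumptions of Theorem \ref{4Main}, estimate {\rm (\ref{1SF})} holds for every integer $m\geq 1$.
\end{theorem}

\begin{proof}
Since $m\geq 1$, the first term in (\ref{3Id}) can also be expressed through $d_r$. Write $\varphi(s)=s^{m+2}\psi(s)$. By (\ref{3M}), $(1-z)M_k^2=2^{1-k}(M_k-M_{k+1})$, so that
$$
(1-z)^mP_k=Q_k\,(M_k-M_{k+1}),\qquad\hbox{where}\quad Q_k=2^{1-k}(1-z)^{m-1}M_k^m\,\psi(M_k).
$$
As in Lemma \ref{3Poly}, $\deg Q_k\lesssim 2^k$ and $\vert Q_k\vert_\infty\lesssim 2^{-k(m+1)}$. Hence
$$
U_{0k}(y)=\max_{n\in I_k}\,(n+1)^m\vert T^nQ_k(T)y\vert
$$
satisfies (\ref{4Point}), and thus (\ref{4Norm}), with $j=0$. Now (\ref{3Id}) gives
$$
\Bigl(\sum_{n\in I_r}\frac{\vert B_nx\vert^2}{n+1}\Bigr)^{\frac12}\,\leq\,\max_{n\in I_r}\vert B_nx\vert\,\leq\,\sum_{j=0}^rU_{j,r-j}(d_{r-j}).
$$
Let $C_j(q)$ be the best constant in
$$
\bignorm{(U_{jk}(y_k))_k}_{L^p(\ell^q)}\,\leq\,C_j(q)\bignorm{(y_k)_k}_{L^p(\ell^q)}
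$$
for finite sequences $(y_k)$. By (\ref{5Dyadic}) and the triangle inequality in $L^p(\ell^2)$, it is enough to prove that $C_j(2)\lesssim 2^{-j}$.

We have $C_j(p)\lesssim 2^{-j(m+3)}$ by (\ref{4Norm}), and $C_j(\infty)\lesssim 2^{j(m+1)}$ by (\ref{4Point}) and (\ref{1Erg}). The first inequality in (\ref{2Dom}) shows more precisely that $U_{jk}(y)\lesssim 2^{j(m+1)}\Lambda_{jk}\vert y\vert$, where $\Lambda_{jk}$ is an ergodic average of $S$ not depending on $y$. By duality, (\ref{1Erg}) for the adjoint of $S$ gives $\norm{\sum_k\Lambda_{jk}\vert y_k\vert}_p\leq p\norm{\sum_k\vert y_k\vert}_p$. So $C_j(1)\lesssim 2^{j(m+1)}$ as well.

Each $U_{jk}(y)$ is the pointwise norm of a linear function of $y$ with values in $\ell^\infty(I_{k+j})$. Complex interpolation of vector-valued $L^p$-spaces \cite[Thm.~5.1.2]{BL} therefore gives
$$
C_j(2)\leq C_j(p)^\theta\,C_j(q)^{1-\theta},
$$
with $q=\infty$ and $\theta=\frac p2$ if $p\leq 2$, and with $q=1$ and $\theta=\frac{p}{2(p-1)}$ if $p>2$. In both cases $\theta>\frac12$. Hence $C_j(2)\lesssim 2^{-j(m+3)/2}\,2^{j(m+1)/2}=2^{-j}$.
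\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. A. Akcoglu, {\it A pointwise ergodic theorem in $L_p$-spaces}, Canad. J. Math. 27 (1975), 1075--1082.

\bibitem{ANT} T. Austin, A. Naor and R. Tessera, {\it Sharp quantitative nonembeddability of the Heisenberg group into superreflexive Banach spaces}, Groups Geom. Dyn. 7 (2013), 497--522.

\bibitem{AR} J. Avigad and J. Rute, {\it Oscillation and the mean ergodic theorem for uniformly convex Banach spaces}, Ergodic Theory Dynam. Systems 35 (2015), 1009--1027.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation spaces}, Springer, 1976.

\bibitem{CCL} G. Cohen, C. Cuny and M. Lin, {\it Almost everywhere convergence of powers of some positive $L_p$ contractions}, J. Math. Anal. Appl. 420 (2014), 1129--1153.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, {\it Applications of transference: the $L^p$ version of von Neumann's inequality and the Littlewood--Paley--Stein theory}, in: Linear spaces and approximation, Birkh\"auser, 1978, 53--67.

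\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, {\it Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, {\it Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{GHR} H. Ghorui, G. Hong and S. K. Ray, {\it Akcoglu's maximal ergodic theorem on non-commutative $L_p$-spaces}, arXiv:2612.15450.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, {\it A maximal theorem with function-theoretic applications}, Acta Math. 54 (1930), 81--116.

\bibitem{H} G. Hong, {\it The behaviour of square functions from ergodic theory in $L^\infty$}, arXiv:1410.1574.

\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl, {\it Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems 18 (1998), 889--935.

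\bibitem{KW} N. J. Kalton and L. Weis, {\it The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{LM} C. Le Merdy, {\it $H^\infty$ functional calculus and square function estimates for Ritt operators}, Rev. Mat. Iberoam. 30 (2014), 1149--1190.

\bibitem{LX} C. Le Merdy and Q. Xu, {\it Maximal theorems and square functions for analytic operators on $L^p$-spaces}, J. London Math. Soc. (2) 86 (2012), 343--365; arXiv:1011.1360.

\bibitem{MN} P. Meyer-Nieberg, {\it Banach lattices}, Springer, 1991.

\bibitem{PR} S. Palai and S. K. Ray, {\it Maximal ergodic theorems for operators with finite peripheral spectrum}, arXiv:2606.16506.

\bibitem{P} G. Pisier, {\it Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{S1} E. M. Stein, {\it On the maximal ergodic theorem}, Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 1894--1897.

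\bibitem{S2} E. M. Stein, {\it Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{W} L. Weis, {\it A new approach to maximal $L_p$-regularity}, in: Evolution equations and their applications in physical and life sciences, Dekker, 2001, 195--214.

\bibitem{Wi} J. C. Willems, {\it Dissipative dynamical systems. I. General theory}, Arch. Rational Mech. Anal. 45 (1972), 321--351.

\bibitem{X} Q. Xu, {\it Vector-valued Littlewood--Paley--Stein theory for semigroups II}, arXiv:1803.05107.

\end{thebibliography}

\end{document}
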